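\documentclass[a4paper,12pt]{amsart}
\usepackage[left=2cm,top=2.5cm,right=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\ze}{\zeta}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\title[Zero principal minors for almost all square-free orders]{Fourier matrices of almost all square-free orders\\ have zero principal minors}
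\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caragea, Lee, Malikiosis and Pfander proved that the Fourier matrix of order $p_1\dotsm p_k$ has no zero principal minor when the primes $p_j$ grow like a tower of exponentials. We show that growth of this type is necessary: if an infinite increasing sequence of primes gives no zero principal minor for any $k$, then $p_{j+2}>\exp(p_j^{1/4})$ for all large $j$. We also show that the orders with no zero principal minor have density zero.
\end{abstract}
\maketitle

\section{Introduction and main results}

By Chebotar\"ev's theorem (see \cite{SL96,Tao05}), no minor of the \emph{Fourier matrix} $\mc F_N=(e^{-2\pi ixy/N})_{x,y\in\ZZ_N}$ vanishes when $N$ is prime. Call a square matrix \emph{good} if all its principal minors are non-zero, and call $N$ good if $\mc F_N$ is good. If $p^2\mid N$, the principal minor indexed by $\{0,N/p\}$ vanishes, so good numbers are square-free.

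It was conjectured in \cite{CMN25,CL26} that every square-free number is good. This was recently disproved for $N=210$ \cite{CLMP26}. On the other hand, good numbers can have arbitrarily many prime factors, as Caragea, Lee, Malikiosis and Pfander have shown.

\begin{thm}[{\cite[Theorem 1.5]{CLMP25}}]\label{thm:CLMP}
Let $p_1<\dotsb<p_k$ be primes and put $P_j=p_1\dotsm p_j$. If $p_{j+1}>(P_j/2)^{P_j\varphi(P_j)/4}$ for $1\leq j<k$, where $\varphi$ is Euler's function, then $P_k$ is good.
\end{thm}

In the proof, the growth condition serves only to keep each new prime from dividing certain norms, so one might expect a much weaker condition to suffice. Our first result shows that tower growth cannot be avoided, however the primes are chosen.

\begin{thm}\label{thm:growth}
Let $p_1<p_2<\dotsb$ be an infinite sequence of primes such that $p_1\dotsm p_k$ is good for every $k$. Then
\[p_{j+2}>\exp\big(p_j^{1/4}\big)\qquad\text{for all sufficiently large } j.\]
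\end{thm}

In particular, Theorem \ref{thm:CLMP} becomes false if its hypothesis is weakened to $p_{j+1}>P_j^A$, or even to $p_{j+1}>\exp((\log P_j)^A)$, for any constant $A$. Together the two theorems determine the largest possible order of growth of the counting function of such a sequence (Corollary \ref{cor:logstar}).

Our second result says that the conjecture fails almost always.

\begin{thm}\label{thm:density}
The good numbers have natural density zero. Thus $\mc F_N$ has a zero principal minor for almost all square-free $N$.
\end{thm}

Both results are deduced from the following theorem.

\begin{thm}\label{thm:main}
For every infinite set of primes there are a finite subset, with product $M$, and a number $q_0$ such that $\mc F_{Mq_1q_2q_3}$ has a zero principal minor for all primes $q_1,q_2,q_3$ with
\[q_0<q_1<q_2<q_3\leq\exp\big(q_1^{1/4}\big).\]
\end{thm}

The primes $q_i$ need not belong to the given set. If that set comes from Theorem \ref{thm:CLMP}, then $M$ itself is good.

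The proof makes the Fourier matrix carry out arithmetic. Every subset of the indices of a good matrix defines a projection. In Section \ref{sec:stars} we use finitely many auxiliary primes to force $1-wW$ to be invertible, for one constant $w\neq0$ and all short polynomials $W$ in the projections belonging to the other primes. In Section \ref{sec:three} we show that, with three further primes $q_1<q_2<q_3$, short polynomials can simulate computations of length about $q_1$. In Section \ref{sec:proof} we eliminate $w$ and let these computations write out a B\'ezout identity. This would force $1-1$ to be invertible.

We give no bound for $M$ or $q_0$, and hence no rate in Theorem \ref{thm:density}. Our results say nothing about products of two or three primes, for which the conjecture remains open. The method needs three primes $q_i$ rather than two, so it also leaves the following question.

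\begin{ques}
Under the hypothesis of Theorem \ref{thm:growth}, is there $c>0$ such that $p_{j+1}>\exp(p_j^c)$ for all large $j$?
\end{ques}

\section{Related literature}

The conjecture arose from problems on Riesz bases, in work of Cabrelli, Molter and Negreira \cite{CMN25} and of Caragea and Lee \cite{CL26}. Products of two primes were treated under additional hypotheses by Loukaki \cite{Lo25} and by Emmrich and Kunis \cite{EK25}, through finite field versions of Chebotar\"ev's theorem that go back to Zhang \cite{Zh19}.

Besides Theorem \ref{thm:CLMP}, the paper \cite{CLMP25} shows that the square-free numbers $2p$, $3p$, $5p$, $6p$ and $7p$ are good. Its lifting theorem was applied to $70$ and $143$ by Gu, Zhou and Wang \cite{GZW26}. Wang and Zhang \cite{WZ26} refined it to cover $10p$ for $p\notin\{2,5,11\}$.

The closest negative result is the singular $29\times29$ principal submatrix of $\mc F_{210}$ in \cite{CLMP26}. Counterexamples pass to multiples (see \cite{WZ26}), so this example accounts for a proportion $1/576$ of the square-free numbers. Its kernel vector is constant on blocks built from the units and the quadratic residues. We use the same compression to block-constant vectors, in the form of Lemma \ref{lem:reduction}(c).

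Lemma \ref{lem:cycles}, which encodes a sum of products in a matrix, is the linearization trick of Higman \cite{Hi40}, familiar also from Valiant's work on determinants \cite{Va79}. The general plan of encoding arithmetic in a configuration of subspaces is in the spirit of von Staudt and Mn\"ev \cite{Mn88}.

\section{Background}

Throughout, $\KK$ is either $\overline\QQ$ or $\overline\FF_\ell$ for a prime $\ell$. We need the second case for the proof in characteristic zero.

\subsection{Good matrices}

Matrices are square, with rows and columns indexed by a non-empty finite set. For a set $L$ of indices of $A$, we write $A[L]$ for the principal submatrix and $D_L$ for its determinant, with $D_\emptyset=1$. We write $\KK^L$ for the space of vectors supported in $L$, $\one_L$ for the indicator of $L$, and $\delta_x=\one_{\{x\}}$. Thus $A$ is good if and only if there is no $f\neq0$ such that $f$ and $Af$ have disjoint supports.

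We use two standard facts \cite[\S0.8]{HJ13}. The first is Jacobi's identity $D_{L^c}=\det A\cdot\det(A^{-1}[L])$. The second is that the Schur complement $A/C$ of $A[C]$ in $A$ has principal minors $D_{C\cup L}/D_C$.

For symmetric $A$, orthogonality refers to the bilinear form $\ip fg=f^TAg$. Then $A/C$ is the Gram matrix of the components orthogonal to $\KK^C$ of the vectors $\delta_x$, $x\notin C$.

\begin{defn}
We write $A\preceq B$ if $A\otimes Y$ is good for every matrix $Y$ such that $B\otimes Y$ is good.
\end{defn}

This relation is transitive. If $A\preceq B$ and $A'\preceq B'$, then $A\otimes A'\preceq B\otimes B'$. Note also that the factors of a good tensor product are good.

\begin{lemma}\label{lem:reduction}
We have $A\preceq B$ in each of the following cases.
\begin{enumerate}[(a)]
\item $A$ arises from a principal submatrix of $B$ by multiplying rows and columns by non-zero scalars.
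\item $A=B/C$ is a Schur complement.
\item $Bf_j=\sum_iA_{ij}f_i$ for some non-zero vectors $f_j$ with pairwise disjoint supports.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. If $Y$ is invertible with index set $X$, then $(B/C)\otimes Y=(B\otimes Y)/(C\times X)$, which gives (b). For (c), suppose that $\sum_j\delta_j\otimes g_j$ and its image under $A\otimes Y$ have disjoint supports. Then so do $\sum_jf_j\otimes g_j$ and its image under $B\otimes Y$.
\end{proof}

\subsection{Projections and stars}

Let $Y$ be good with index set $X$, and let $L\subset X$. Define $\Pi_Lf$ to be the unique $g\in\KK^L$ such that $Yg=Yf$ on $L$. Then $\Pi_L$ is a projection onto $\KK^L$, with $\Pi_\emptyset=0$ and $\Pi_X=1$. It does not change if the rows of $Y$ are rescaled, and it is orthogonal if $Y$ is symmetric. In a good tensor product, $\Pi_{L\times L'}=\Pi_L\otimes\Pi_{L'}$.

The \emph{star} with \emph{weights} $w_1,\dotsc,w_n$ is the following matrix, indexed by $0,\dotsc,n$, where the blank entries are zero:
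\[\St(w_1,\dotsc,w_n)=\begin{pmatrix}1&w_1&\cdots&w_n\\1&1&&\\\vdots&&\ddots&\\1&&&1\end{pmatrix}.\]

\begin{lemma}\label{lem:star}
\leavevmode
\begin{enumerate}[(a)]
\item Let $Y$ be good. Then $\St(w_1,\dotsc,w_n)\otimes Y$ is good if and only if $1-\Pi_{L_0}\sum_{i=1}^nw_i\Pi_{L_i}$ is invertible for all $L_0,\dotsc,L_n\subset X$.
\item $\St(w_1+w_2,w_3,\dotsc,w_n)\preceq\St(w_1,\dotsc,w_n)$.
\item The star whose weights are all the products $w_iw_j'$ is a principal submatrix of $\St(w_1,\dotsc,w_n)\otimes\St(w_1',\dotsc,w_m')$.
\end{enumerate}
\end{lemma}

\begin{proof}
A kernel vector of the principal submatrix on $\bigcup_i\{i\}\times L_i$ is a tuple $(f_0,\dotsc,f_n)$ with $f_i=-\Pi_{L_i}f_0$ for $i\geq1$ and $f_0=-\Pi_{L_0}\sum_{i\geq1}w_if_i$. This proves (a). Taking $L_1=L_2$ gives (b). For (c), keep the indices $(0,0)$ and $(i,j)$ with $i,j\geq1$.
\end{proof}

An \emph{expression of size $n$} in $Y$ is an operator of the form
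\[W=\sum_{k=1}^{2n}(-1)^k\,\Pi_{L_{k,1}}\dotsm\Pi_{L_{k,n}},\qquad L_{k,j}\subset X.\]
It is also an expression of any larger size, and $-W$ again has size $n$. Sums and products of two expressions of size $n$ have size $2n^2$. An expression in some factors of a good tensor product will be regarded as an expression, of the same size, in the whole product.

\begin{defn}
A matrix $H$ \emph{admits} $(w_1,w_2,w_3)\in\KK^3$ \emph{in size $n$} if $1-\sum_{i=1}^3w_iW_i$ is invertible whenever $H\otimes Y$ is good and $W_1,W_2,W_3$ are expressions of size $n$ in $Y$.
\end{defn}

\begin{lemma}\label{lem:cycles}
Consider a directed graph made of directed cycles that share one vertex $o$ and are otherwise disjoint. Label its edges by operators on $\KK^X$, and let $\mc T$ be the resulting block adjacency operator. Let $T_\nu$ be the composition of the labels along the $\nu$-th cycle, starting from $o$. If $1-\mc T$ is injective, then $1-\sum_\nu T_\nu$ is invertible.
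\end{lemma}

\begin{proof}
Suppose that $f=\sum_\nu T_\nu f$. Place $f$ at $o$ and propagate it along each cycle by applying the labels. The result is a fixed vector of $\mc T$, so $f=0$.
\end{proof}

\subsection{Basic facts on Fourier matrices}

For each prime $p$ different from the characteristic, fix a primitive $p$-th root of unity $\ze_p\in\KK$, and put $\mc F_p=(\ze_p^{xy})_{x,y\in\ZZ_p}$. For a finite set $\mc Q$ of such primes, put $\mc F_{\mc Q}=\bigotimes_{p\in\mc Q}\mc F_p$. A set $\mc P$ of such primes is \emph{good over $\KK$} if $\mc F_{\mc Q}$ is good for every finite $\mc Q\subset\mc P$.

Let $N=\prod_{p\in\mc Q}p$ and $\ze=\prod_{p\in\mc Q}\ze_p$. The Chinese remainder theorem identifies $\mc F_{\mc Q}$ with $(\ze^{xy})_{x,y\in\ZZ_N}$. Its inverse is $N^{-1}(\ze^{-xy})$, and translating $L$ multiplies $D_L$ by a root of unity.

Over $\overline\QQ$ this matrix is a Galois conjugate of $\mc F_N$. So $N$ is good if and only if $\mc F_{\mc Q}$ is good, as in \cite[Lemma 3.4]{CLMP25}. In particular, divisors of good numbers are good.

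\section{Constructing stars with equal weights}\label{sec:stars}

The weights of a star obtained from Fourier matrices are usually unrelated to one another. In this section we make two of them equal, and we use this coincidence to produce exact cancellation.

Call a symmetric good matrix indexed by $\{0,1,2\}$ \emph{balanced} if its principal minors satisfy
\begin{equation}\label{eq:balanced}
\frac{D_0D_1}{D_{01}}=\frac{D_{01}D_{02}}{D_0D_{012}}\neq1.
\end{equation}

\begin{lemma}\label{lem:balanced}
Suppose that $\mc F_{\mc Q}$ is good. There is a balanced matrix $G\preceq\mc F_{\mc Q}$ in each of these cases:
\begin{enumerate}[(a)]
\item $\mc Q=\{p\}$ with $p\equiv1\bmod4$;
\item $\KK=\overline\QQ$ and $\mc Q=\{p,q\}$ with distinct primes $p\equiv q\equiv3\bmod4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\iota\in\ZZ_p$ satisfy $\iota^2=-1$. Taking alternate elements in each orbit of multiplication by $\iota$, we obtain a set $E$ with $\ZZ_p^*=E\sqcup\iota E$. The vector $\Pi_E\delta_0$ is non-zero, because $\mc F_p\delta_0$ has no zero entry. Choose $a$ in its support, and put
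\[C=E\setminus\{a\},\qquad C_0=C\cup\{0\},\qquad E_0=E\cup\{0\}.\]
Let $G$ be the principal submatrix of $\mc F_p/C$ on $a,0,\iota a$, in this order. In terms of the minors of $\mc F_p$, the two quotients in \eqref{eq:balanced} are
\[\frac{D_ED_{C_0}}{D_{E_0}D_C}\qquad\text{and}\qquad\frac{D_{E_0}D_{E\cup\{\iota a\}}}{D_ED_{E_0\cup\{\iota a\}}}.\]
The four sets in the second quotient are the complements of $\iota E$, $\iota C_0$, $\iota E_0$ and $\iota C$. Jacobi's identity gives $D_{(\iota L)^c}=p^{-|L|}D_L\det\mc F_p$, so the quotients agree. If they were equal to $1$, then $G_{01}=0$, which means $\Pi_E\delta_0=\Pi_C\delta_0$. This contradicts the choice of $a$.

(b) Put $F=\mc F_{\mc Q}$ and $N=pq$. Let $\chi$ be the Jacobi symbol modulo $N$, and let $g$ be the indicator of $\ZZ_N^*$. The standard evaluations of Gauss and Ramanujan sums give $F\chi=s\chi$ with $s^2=N$, and $Fg=g+h$ with $h\neq0$ supported on the non-units. From $F^2g=Ng$ we get $Fh=(N-1)g-h$. Hence $F$ acts on the disjointly supported vectors $\frac12(g+\chi),\,h,\,\frac12(g-\chi)$ by the matrix
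\[\begin{pmatrix}\frac{1+s}2&N-1&\frac{1-s}2\\[2pt]\frac12&-1&\frac12\\[2pt]\frac{1-s}2&N-1&\frac{1+s}2\end{pmatrix}.\]
Its minors are $D_0=\frac{1+s}2$, $D_1=-1$, $D_{01}=-sD_0$, $D_{02}=s$ and $D_{012}=-s^3$. Both quotients therefore equal $1/s$. Multiplying the middle row by $2(N-1)$ makes the matrix symmetric and does not change the quotients.
\end{proof}

\begin{prop}\label{prop:equal}
Let $G_1,\dotsc,G_9$ be balanced, and suppose that $G=G_1\otimes\dotsm\otimes G_9$ is good. Then $\St(w,w)\preceq G$ for some $w\neq0$.
\end{prop}

\begin{proof}
We place a tree and its mirror image in the grid $\{0,1,2\}^9$. Each will supply one weight of the star.

\smallskip\noindent\emph{Step 1: an orthogonal basis.}
Apply the Gram--Schmidt process to $G_i$, and write $\delta_0=e_0$, $\delta_1=e_1+\alpha e_0$ and $\delta_2=e_2+\beta e_1+\gamma e_0$. With $n_k=\ip{e_k}{e_k}$, the quotients in \eqref{eq:balanced} are $1+\alpha^2n_0/n_1$ and $1+\beta^2n_1/n_2$. Denote their common value by $1+c_i$, so that $c_i\neq0$. After rescaling the basis vectors and the form, we may assume that $\alpha=\beta=1$ and $n_k=c_i^{-k}$.

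Order $\{0,1,2\}^9$ coordinatewise. Write $|T|=\sum_iT_i$ and $c^T=\prod_ic_i^{T_i}$, put $\one=(1,\dotsc,1)$, and let $T^*=2\cdot\one-T$. The tensor products $e_T$ form an orthogonal basis with $\ip{e_T}{e_T}=c^{-T}$. Each $\delta_T$ is a combination of the $e_{T'}$ with $T'\leq T$, and the coefficient of $e_{T'}$ is $1$ whenever $T-T'\in\{0,1\}^9$.

\smallskip\noindent\emph{Step 2: the tree.}
We write points as strings of nine digits. Let $B$ consist of $r=10\,1111\,220$ and the following points.
\[
\begin{array}{r|cc@{\qquad\quad}r|cc}
k&x_k&y_k&k&x_k&y_k\\\hline
1&20\,1111\,220&11\,2002\,220&7&20\,0220\,220&11\,1111\,220\\
2&20\,0111\,220&11\,1002\,220&8&20\,0121\,120&11\,1012\,120\\
3&20\,0211\,220&11\,1102\,220&9&20\,1121\,120&11\,2012\,120\\
4&20\,0121\,220&11\,1012\,220&10&20\,1121\,110&11\,2012\,110\\
5&20\,0120\,220&11\,1011\,220&11&20\,1121\,111&11\,2012\,111\\
6&20\,1120\,220&11\,2011\,220&12&20\,1120\,111&11\,2011\,111
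\end{array}
\]
The point $r$ and the points with $k\in\{2,5,8,10,12\}$ have $|T|=9$, and we call them \emph{lower}. The others have $|T|=10$, and we call them \emph{upper}. Join a lower point $V$ to an upper point $U$ if $V\leq U$. The \emph{direction} of this edge is the coordinate in which $V$ and $U$ differ.

The point $r$ is joined to $x_1$ in direction $1$ and to $y_7$ in direction $2$. The first two coordinates show that no $x_k$ is joined to any $y_j$. Since $y_k-x_k$ does not depend on $k$, the two \emph{arms} $\{x_k\}$ and $\{y_k\}$ have the same edges, namely
\[
\begin{array}{l|ccc|ccc|cc|cc|c}
\text{lower index}&2&2&2&5&5&5&8&8&10&10&12\\
\text{upper index}&1&3&4&4&6&7&4&9&9&11&11\\\hline
\text{direction}&3&4&5&6&3&4&7&3&8&9&6
\end{array}
\]
Thus $B$ is a tree. So is $B^*=\{T^*:T\in B\}$, whose upper points are the images of the lower points of $B$.

No point of $B$ is comparable with a point of $B^*$. To see this, we check that $T+T'$ has a coordinate above $2$ and a coordinate below $2$, for all $T,T'\in B$. If one of the two points is some $x_k$, use coordinates $1$ and $2$. Suppose that neither is. Coordinate $8$ is above $2$ unless $T,T'\in\{y_{10},y_{11},y_{12}\}$, and in that case coordinate $3$ is. Coordinate $9$ is below $2$ unless $T,T'\in\{y_{11},y_{12}\}$, and in that case coordinate $4$ is.

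\smallskip\noindent\emph{Step 3: the matrix of the tree.}
Let $\Delta$ be the set of points $T$ such that $T\geq T'$ holds for no $T'\in B\cup B^*$. It is closed downwards, so $\KK^\Delta$ is spanned by the $e_T$ with $T\in\Delta$. By Step 2, the lower points $V$ and the upper points $U$ of either tree satisfy
\[\delta_V\equiv e_V,\qquad\delta_U\equiv e_U+\sum_{V\text{ joined to }U}e_V\pmod{\KK^\Delta}.\]

Define a matrix $A$ indexed by $B$ as follows. Its diagonal entries are $1$. For an edge $V\leq U$ of direction $i$, put $A_{VU}=-1$ and $A_{UV}=c_i$. All other entries are zero. Identify $\xi=\sum_{T\in B}\xi_Te_T$ with its coefficient vector. Then $\xi$ is orthogonal to $\KK^{\Delta\cup B^*}$, and
\begin{equation}\label{eq:tree}
\begin{gathered}
\xi\equiv\sum_U\xi_U\delta_U+\sum_V(A\xi)_V\delta_V\pmod{\KK^\Delta},\\
\ip\xi{\delta_U}=c^{-U}(A\xi)_U,\qquad\ip\xi{\delta_V}=c^{-V}\xi_V.
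\end{gathered}
\end{equation}
If $\xi_T(A\xi)_T=0$ for all $T\in B$, these formulas show that $\xi$ and $G\xi$ have disjoint supports in the basis $(\delta_T)$, and so $\xi=0$. Hence $A$ is good.

Define $A'$ for the tree $B^*$ in the same way, so that the analogue of \eqref{eq:tree} holds. Put
\[\xi'=\sum_{T\in B}(-1)^{|T|}c^{\one-T}\xi_T\,e_{T^*}.\]
Direct substitution gives
\begin{equation}\label{eq:mirror}
(A'\xi')_{T^*}=(-1)^{|T|}c^{\one-T}(A\xi)_T,\qquad\ip{\xi'}{\xi'}=\ip\xi\xi,\qquad\ip\xi{\xi'}=0.
\end{equation}

\smallskip\noindent\emph{Step 4: two coefficients.}
From now on let $\xi$ be the column of $A^{-1}$ indexed by $r$. Let $\pi$ be the path $r=T_0,\dotsc,T_k=T$ in $B$. Since $B$ is a tree, Cramer's rule gives
\[\xi_T=\pm\frac{\det A[B\setminus\pi]}{\det A}\prod_{j=1}^kA_{T_jT_{j-1}}.\]
This is non-zero because $A$ is good. We apply it to the paths
\[r,x_1,x_2,x_4,x_8,x_9,x_{10},x_{11},x_{12}\qquad\text{and}\qquad r,y_7,y_5,y_4,y_8,y_9,y_{10},y_{11}.\]
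Removing the first leaves the $y$-arm, the component $\{x_5,x_6,x_7\}$ and the isolated point $x_3$. Removing the second leaves the $x$-arm, the component $\{y_1,y_2,y_3\}$ and the isolated points $y_6,y_{12}$. The two arms have the same determinant, and both three-point components have determinant $1+c_3+c_4$. The products along the paths are $\pm c_1c_5c_3c_9$ and $\pm c_2c_6c_3c_9$. Therefore
\begin{equation}\label{eq:ports}
\xi_{y_{11}}=\pm\frac{c_2c_6}{c_1c_5}\,\xi_{x_{12}}=\pm c^{\one-x_{12}}\xi_{x_{12}}\neq0.
\end{equation}

\smallskip\noindent\emph{Step 5: the star.}
Let $u=21\,1220\,111$, so that $u^*=01\,1002\,111$. Coordinates $6$ and $7$ show that $x_{12}$ is the only $T\in B$ with $T\leq u$. Coordinates $6$ and $9$ show that $y_{11}$ is the only $T\in B$ with $T\geq u^*$, that is, with $T^*\leq u$. Both $u-x_{12}$ and $u-y_{11}^*$ lie in $\{0,1\}^9$. By \eqref{eq:ports},
\begin{equation}\label{eq:centre}
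\ip{\delta_u}{\xi'}=\pm c^{-\one}\xi_{y_{11}}=\pm c^{-x_{12}}\xi_{x_{12}}=\pm\ip{\delta_u}\xi\neq0.
\end{equation}

Let $C$ consist of $\Delta$ and all upper points of $B$ and $B^*$ other than $r^*$. It contains none of $u,r,r^*$. By \eqref{eq:tree} and \eqref{eq:mirror}, we have $\xi\in\KK^{C\cup\{r\}}$ and $\xi'\in\KK^{C\cup\{r^*\}}$, and both vectors are orthogonal to $\KK^C$. So they are non-zero multiples of the components of $\delta_r$ and $\delta_{r^*}$ orthogonal to $\KK^C$.

Put $\eta=\delta_u-\Pi_C\delta_u$. Up to scaling, the principal submatrix of $G/C$ on $u,r,r^*$ is the Gram matrix of $\eta,\xi,\xi'$. Its diagonal entries are non-zero, since $G$ is good. As $\ip\xi{\xi'}=0$, a further scaling turns it into the star with weights
\[\frac{\ip{\delta_u}\xi^2}{\ip\eta\eta\ip\xi\xi}\qquad\text{and}\qquad\frac{\ip{\delta_u}{\xi'}^2}{\ip\eta\eta\ip{\xi'}{\xi'}}.\]
These are equal and non-zero by \eqref{eq:mirror} and \eqref{eq:centre}.
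\end{proof}

We now pass from stars to arbitrary expressions.

\begin{prop}\label{prop:admit}
Let $\mc P$ be an infinite set of primes that is good over $\KK$. In positive characteristic, assume that all its elements are $1\bmod4$. For every $n$ there are a finite $\mc H\subset\mc P$ and $w\in\KK^*$ such that $\mc F_{\mc H}$ admits $(w,w,w)$ in size $n$.
\end{prop}

\begin{proof}
Each construction below uses finitely many primes of $\mc P$, so it can be repeated with disjoint sets of primes.

Lemma \ref{lem:balanced} and Proposition \ref{prop:equal} provide stars with two equal non-zero weights. By Lemma \ref{lem:star}(c), we then obtain stars with any number of equal non-zero weights.

Next we change a sign. Let $p\in\mc P$. The action of $\mc F_p$ on $\delta_0$ and $\one_{\ZZ_p^*}$ shows that $\St(1-p)\preceq\mc F_p$. Using other primes, take a star with $p$ weights equal to some $v\neq0$, and tensor it with $\St(1-p)$. The indices $(0,0),(1,0),\dotsc,(p-1,0),(p,1)$ give a star with $p-1$ weights $v$ and one weight $(1-p)v$. Adding all weights but the first, by Lemma \ref{lem:star}(b), gives $\St(v,-v)$.

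By Lemma \ref{lem:star}(c) again, there is a finite $\mc H\subset\mc P$ with $\St'\otimes\St\preceq\mc F_{\mc H}$, where $\St$ and $\St'$ are stars with non-zero weights $\pm s$ and $\pm s'$, respectively. Each sign may be taken to occur as often as we need in terms of $n$.

Multiplying the rows of $\St$ by its weights $s_i$ makes it symmetric, with $\ip{\delta_0}{\delta_0}=1$ and $\ip{\delta_0}{\delta_i}=\ip{\delta_i}{\delta_i}=s_i$. Let $I$ be a set of non-zero indices with $\sum_{i\in I}s_i=0$. Then $u_I=\delta_0-\one_I$ is orthogonal to $\KK^I$ and $\ip{u_I}{u_I}=1$, so
\[R_I:=\Pi_{I\cup\{0\}}-\Pi_I=u_I\ip{u_I}{\,\cdot\,}.\]
For two disjoint sets $I,J$ of this kind, it follows that
\begin{equation}\label{eq:polar}
R_{I\cup J}-R_I-R_J+R_\emptyset=\one_I\ip{\one_J}{\,\cdot\,}+\one_J\ip{\one_I}{\,\cdot\,}.
\end{equation}

Consider the graph of Lemma \ref{lem:cycles} with $6n$ cycles of length $3n$. To each vertex $k$ assign its own three indices $a_k,b_k,b_k'$ of $\St$, with weights $s,-s,-s$. The vectors $g_k=\delta_{a_k}+\delta_{b_k}$ are linearly independent, and $\ip{g_k}{g_j}=0$ for all $k,j$, including $k=j$. For $k\neq l$, let $E_{kl}$ be the operator \eqref{eq:polar} with $I=\{a_k,b_k\}$ and $J=\{a_l,b_l'\}$. It sends $g_l$ to $sg_k$ and every other $g_j$ to zero.

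Now let $\mc F_{\mc H}\otimes Y$ be good, so that $\St'\otimes\St\otimes Y$ is good. A sum $W$ of three expressions of size $n$ in $Y$ has size $3n$. Label each edge $l\to k$ by a signed projection $\pm\Pi_{L_{kl}}$, so that the products along the cycles add up to $W$. The operator
\[\mc T=s'\sum_{l\to k}\pm E_{kl}\otimes\Pi_{L_{kl}}\]
is $s'$ times a signed sum of $144n^2$ projections of $\St\otimes Y$. Hence $1-\mc T$ is invertible by Lemma \ref{lem:star}(a). On $\bigoplus_kg_k\otimes\KK^X$, the operator $\mc T$ is the block adjacency operator with labels $\pm ss'\Pi_{L_{kl}}$. By Lemma \ref{lem:cycles}, $1-wW$ is invertible for $w=(ss')^{3n}$.
\end{proof}

\section{Long products from three primes}\label{sec:three}

In Proposition \ref{prop:admit}, the set $\mc H$ grows with the size of the expressions. The next result allows long sums of long products at the cost of only three more primes.

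\begin{prop}\label{prop:three}
For every $n$ there is $n'$, depending only on $n$, with the following property. Suppose that $H$ admits $(w_1,w_2,w_3)$ in size $n'$. Let $7\leq q_1<q_2<q_3$ be primes, and let $H\otimes\mc F_{\{q_1,q_2,q_3\}}\otimes Y$ be good. Put $Q_i=(q_1q_2q_3/q_i)^3$, and call an operator
\begin{equation}\label{eq:term}
w_i^kQ_i^e\,W_k\dotsm W_1,\qquad i\in\{1,2,3\},\quad2\leq k\leq e\leq2k,
\end{equation}
a \emph{term of length $k$} if $W_1,\dotsc,W_k$ are expressions of size $n$ in $Y$. Then $1-\sum_\nu T_\nu$ is invertible for any terms $T_\nu$ of total length less than $q_1$.
\end{prop}

We need two lemmas about a single prime $p\geq7$ for which $\mc F_p$ is good. Write $\ze=\ze_p$ and $[a,b]=\{a,\dotsc,b\}$.

\begin{lemma}\label{lem:basis}
There is a basis $\ep_0=p\delta_0,\ \ep_1,\dotsc,\ep_{p-1}$ such that $\ep_j$ is supported in $[0,j]$ and $\mc F_p\ep_j$ in $[j,p-1]$. There are also expressions $J,R,U_j,\Phi_j$ in $\mc F_p$, of absolutely bounded size, such that
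\[J\delta_0=\sum_{j=0}^{p-1}\ep_j,\qquad R\ep_j=p\ze^{-j-1}\delta_0,\qquad U_j\delta_0=\ep_j,\qquad\Phi_j\delta_0=p^2\ze^{j+1}\delta_0.\]
Each set in the formulas for $U_j$ and $\Phi_j$ is a non-decreasing function of $j$.
\end{lemma}

\begin{proof}
Identify vectors with polynomials of degree less than $p$, so that $(\mc F_pf)_y=f(\ze^y)$. The polynomials $\phi_j(t)=\prod_{k=0}^{j-1}(1-\ze^{-k}t)$ have the stated support properties, and so they form an orthogonal basis. The orthogonal projection onto $\phi_j$ is $\Theta_j=\Pi_{[0,j]}-\Pi_{[0,j-1]}$. The value $\ip{\phi_j}{\phi_j}$ is the leading coefficient of $\phi_j$ times $\phi_j(\ze^j)$, that is,
\[\ip{\phi_j}{\phi_j}=\prod_{k=1}^j(-\ze^{1-k})(1-\ze^k)=\ze^j\phi_j(\ze^{-1}).\]
Since $\mc F_p\one_{\ZZ_p}=p\delta_0$, the expression $J=1-\Pi_{\ZZ_p^*}$ sends $\delta_0$ to $\one_{\ZZ_p}$, and $\ip{\phi_j}{\one_{\ZZ_p}}=p$. Put $U_j=\Theta_jJ$ and
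\[\ep_j=U_j\delta_0=\frac{p\,\phi_j}{\ze^j\phi_j(\ze^{-1})}.\]
The expression $R=\Pi_{\{0\}}\Pi_{\{-1\}}$ sends $f$ to $\ze^{-1}f(\ze^{-1})\delta_0$. This proves the first three identities.

In particular $RU_j\delta_0=p\ze^{-j-1}\delta_0$. Multiplying all sets in $RU_j$ by $a\in\ZZ_p^*$ amounts to replacing $\ze$ by $\ze^{a^2}$. The resulting expression multiplies $\delta_0$ by $p\ze^{-a^2(j+1)}$. The equation $a^2+b^2=-1$ has at least $p-1$ solutions in $\ZZ_p^2$, of which at most four have $ab=0$. Choose one with $ab\neq0$, and let $\Phi_j$ be the product of the expressions for $a$ and $b$.
\end{proof}

\begin{lemma}\label{lem:control}
Let $\mc F_p\otimes Y$ be good, let $X\supset L_0\supset\dotsb\supset L_{p-1}$, and put $K=\bigcup_j\{j\}\times L_j$. Then $\Pi_K(\ep_j\otimes f)=\ep_j\otimes\Pi_{L_j}f$ for all $j$ and $f$.
\end{lemma}

\begin{proof}
The vector $\ep_j\otimes\Pi_{L_j}f$ is supported in $[0,j]\times L_j\subset K$. The image of $\ep_j\otimes(f-\Pi_{L_j}f)$ under $\mc F_p\otimes Y$ is supported in $[j,p-1]\times(X\setminus L_j)$, which is disjoint from $K$.
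\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
Call an expression \emph{short} if its size is bounded in terms of $n$ alone. Put $m=q_1-1$ and $o=\delta_0\otimes\delta_0\otimes\delta_0$. For $0<j<m$, let $\sigma_{i,j}$ be the tensor with $\delta_0$ in the factor of $q_i$, and with $\ep_j$ and $\ep_{m-j}$ in the other two factors, in order. These tensors and $o$ are linearly independent.

Fix $i$, and let $p,q$ be the two primes other than $q_i$, so that $Q_i=p^3q^3$. We construct several short expressions. When discussing the factors of $p$ and $q$, we omit the third factor from the notation.

\smallskip\noindent\emph{Moving between the tensors.}
Suppose that a family of expressions of one size is indexed by $b$ in an interval, and that each of its sets is non-increasing in $b$. Apply Lemma \ref{lem:control} to each projection, extending the family by the full set for smaller $b$ and by the empty set for larger $b$. This gives a single expression of the same size, which applies the $b$-th member of the family to one factor when the other factor is $\ep_b$.

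Start from $\ep_j\otimes\ep_{m-j}$, and let $\tau\in\{0,1\}$ and $\kappa\in\{1,2\}$ be fixed. The sets in $U_{j+\tau}\Phi_j^\kappa R$ are non-increasing in $m-j$. So one short expression, independent of $j$, applies this operator to the first factor, which becomes a multiple of $\ep_{j+\tau}$. The sets in $U_{m-j-\tau}\Phi_{m-j}^\kappa R$ are non-increasing in $j+\tau$, so a second short expression applies that operator to the second factor. In the factor of $p$, Lemma \ref{lem:basis} gives
\[U_{j'}\Phi_jR\,\ep_j=p^3\ep_{j'},\qquad RU_j\Phi_j^2R\,\ep_j=p^6\delta_0,\]
and similarly for $q$. Take $(\tau,\kappa)=(1,1)$, $(0,1)$ and $(0,2)$ in turn, and follow the last by $R\otimes R$. We obtain short expressions $\Sigma,\Psi,\Omega$ with
\begin{equation}\label{eq:moves}
\Sigma\sigma_{i,j}=Q_i\sigma_{i,j+1}\quad(j<m-1),\qquad\Psi\sigma_{i,j}=Q_i\sigma_{i,j},\qquad\Omega\sigma_{i,j}=Q_i^2\,o.
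\end{equation}

\smallskip\noindent\emph{Acting on $Y$.}
Let $L_{a,b}=X$ for $a+b<m$, let $L_{a,b}=\emptyset$ for $a+b>m$, and let $L_{a,b}\subset X$ be arbitrary for $a+b=m$. This family is non-increasing in each variable. Two applications of Lemma \ref{lem:control} give a single projection acting by
\[\ep_a\otimes\ep_b\otimes f\longmapsto\ep_a\otimes\ep_b\otimes\Pi_{L_{a,b}}f.\]
This has two consequences.

First, a difference $\Gamma$ of two such projections fixes $\ep_a\otimes\ep_b\otimes f$ when $a+b=m$ and $a,b>0$, and annihilates it otherwise. Thus $\Gamma$ fixes each $\sigma_{i,j}\otimes f$, and it annihilates $o\otimes f$ and all $\sigma_{i',j}\otimes f$ with $i'\neq i$.

Second, given any expressions $W^{(j)}$ of size $n$ in $Y$, there is an expression of size $n$ that sends $\sigma_{i,j}\otimes f$ to $\sigma_{i,j}\otimes W^{(j)}f$ for every $j$. By adding $\Psi$ times another expression of this kind, we may replace any chosen $W^{(j)}$ by $Q_iW^{(j)}$, and the result is still short. Call such an expression \emph{diagonal}.

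\smallskip\noindent\emph{The cycles.}
For each given term \eqref{eq:term} with index $i$, reserve its own block of $k-1$ consecutive values of $j$ in $[1,m-1]$. There is room because the total length is less than $q_1$. Multiply $e-k$ of the operators $W_1,\dotsc,W_k$ by $Q_i$, and call the resulting list $W_1',\dotsc,W_k'$. Choose diagonal expressions $Z_1,Z_2,Z_3$ such that, on each block,
\begin{itemize}
\item $Z_1$ acts as $W_1'$ at the first value of $j$;
\item $Z_2$ acts as $W_2',\dotsc,W_{k-1}'$ at the first $k-2$ values;
\item $Z_3$ acts as $W_k'$ at the last value.
\end{itemize}
They act as zero at all other values of $j$. Let $\Pi_o$ be the projection belonging to $\{(0,0,0)\}\times X$. It fixes $o\otimes f$ and annihilates every $\sigma_{i',j}\otimes f$. Moreover $\Gamma(J\otimes J)$ sends $o\otimes f$ to $\sum_j\sigma_{i,j}\otimes f$. Define the short expression
\[V_i=Z_1\Gamma(J\otimes J)\Pi_o+(\Sigma Z_2+\Omega Z_3)\Gamma.\]

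Let $n'$ bound the sizes of $V_1,V_2,V_3$, and put $\mc T=\sum_iw_iV_i$. By hypothesis, $1-\mc T$ is invertible. On the span of the vectors $o\otimes f$ and the reserved vectors $\sigma_{i,j}\otimes f$, the operator $\mc T$ is a block adjacency operator as in Lemma \ref{lem:cycles}, with one cycle for each term. By \eqref{eq:moves}, the product along that cycle is
\[w_i^kQ_i^{k-2}Q_i^2\,W_k'\dotsm W_1'=w_i^kQ_i^e\,W_k\dotsm W_1.\]
Lemma \ref{lem:cycles} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and consequences}\label{sec:proof}

We have no control over the number $w$ of Proposition \ref{prop:admit}. To replace it by integers without a common factor, we must deal with the primes that divide it. This is where positive characteristic enters.

\begin{prop}\label{prop:charl}
No infinite set of primes is good over $\overline\FF_\ell$, however the roots of unity $\ze_p$ are chosen.
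\end{prop}

\begin{proof}
Suppose that $\mc P$ is infinite and good. We may assume that its elements are all congruent modulo $4$.

If they are $1\bmod4$, take $n'$ from Proposition \ref{prop:three} for $n=1$, and take $\mc H$ and $w$ from Proposition \ref{prop:admit} for size $n'$. Let $k\geq2$ be a multiple of the order of the group $\FF_\ell(w)^*$. Choose $q_1<q_2<q_3$ in $\mc P\setminus\mc H$, all larger than $k$ and $7$. For $Y=(1)$, the term $(wQ_1)^k$ equals $1$. This contradicts Proposition \ref{prop:three}.

If they are $3\bmod4$, let $p\in\mc P$, and let $E$ be the set of non-zero squares modulo $p$. The Gauss periods $\eta_\pm=\sum_{x\in E}\ze_p^{\pm x}$ are the roots of $t^2+t+(p+1)/4$, so they lie in $\FF_{\ell^2}$. The numbers $\eta_+$ and $\eta_-/p$ are eigenvalues of $\mc F_p[E]$ and $\mc F_p^{-1}[E]$. Both matrices are invertible, the second by Jacobi's identity, so $\eta_\pm\neq0$. The matrix $\mc F_p[\ZZ_p^*]$ acts on $\one_E,\one_{-E}$ by
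\[\begin{pmatrix}\eta_+&\eta_-\\\eta_-&\eta_+\end{pmatrix}.\]
Hence $\St(r_p)\preceq\mc F_p$, where $r_p=(\eta_-/\eta_+)^2\in\FF_{\ell^2}^*$. Choose a set $\mc Q\subset\mc P$ of $\ell^2-1$ primes with the same $r_p$. Lemma \ref{lem:star}(c) gives $\St(1)\preceq\mc F_{\mc Q}$, but $\St(1)$ is singular.
\end{proof}

From now on $\KK=\overline\QQ$. For a good matrix $\mc F_{\mc Q}$ and a set $L$ of its indices, define $\lambda(L)$ by
\[\Pi_{\{0\}}\Pi_L\delta_0=\lambda(L)\delta_0.\]
If $0\notin L$, the Schur complement formula gives $\lambda(L)=1-D_{L\cup\{0\}}/D_L$. For disjoint sets of primes we have $\lambda(L\times L')=\lambda(L)\lambda(L')$. Since $\lambda(\{0\})=1$, every value of $\lambda$ for $\mc Q$ also occurs for any larger good set.

\begin{lemma}\label{lem:unit}
Let $\mc P$ be infinite and good, and let $w\in\overline\QQ^*$. There are a finite $\mc Q\subset\mc P$, an integer $h\geq2$ and sets $L_{\nu,t}$ of indices of $\mc F_{\mc Q}$ that satisfy a finite identity
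\begin{equation}\label{eq:unit}
1=\sum_\nu\pm\,w^{k_\nu}\lambda(L_{\nu,1})\dotsm\lambda(L_{\nu,k_\nu}),\qquad h\leq k_\nu\leq2h.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of all values $\lambda(L)$, for all finite $\mc Q\subset\mc P$. We claim that $w\Lambda$ generates the unit ideal of the ring $\ZZ[w\Lambda]$.

Suppose not. By Chevalley's theorem, a proper ideal of a subring of a field lies in the maximal ideal of a valuation ring containing that subring \cite[Theorem 10.2]{Ma86}. So there is a valuation $v$ of $\overline\QQ$ with $v(w\lambda)>0$ for all $\lambda\in\Lambda$. It is non-trivial because $v(w)>0$. Hence it extends an $\ell$-adic valuation and has residue field $\overline\FF_\ell$. Normalize it by $v(\ell)=1$.

Reduce the roots $\ze_p$, $p\neq\ell$, to the residue field. Repeated use of Proposition \ref{prop:charl} gives infinitely many disjoint finite sets $\mc Q\subset\mc P\setminus\{\ell\}$ for which $\mc F_{\mc Q}$ has a principal minor with $v(D_L)>0$. For each of them, take a maximal such $L$. It is not the whole index set, because $v(\det\mc F_{\mc Q})=0$. After a translation we have $0\notin L$, and then $v(D_{L\cup\{0\}})=0$. Since $\ell$ is unramified in the relevant cyclotomic field,
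\[v(\lambda(L))=-v(D_L)\leq-1.\]
Products of these values belong to $\Lambda$ and have arbitrarily negative valuation. This contradiction proves the claim.

Thus $1=g(w\lambda_1,\dotsc,w\lambda_s)$ for some $\lambda_j\in\Lambda$ and some integer polynomial $g$ without constant term. Take $h\geq\max(2,\deg g)$. Multiplying each monomial of degree less than $h$ by $g$ does not change the value. After at most $h$ such rounds, all degrees lie between $h$ and $2h$. Repeating monomials makes all coefficients $\pm1$.
\end{proof}

\begin{prop}\label{prop:integers}
Let $\mc P$ be infinite and good. For every $n$ there are a finite $\mc H\subset\mc P$ and positive integers $w_1,w_2,w_3$ with $\gcd(w_1,w_2,w_3)=1$ such that $\mc F_{\mc H}$ admits $(w_1,w_2,w_3)$ in size $n$.
\end{prop}

\begin{proof}
Take $n'$ from Proposition \ref{prop:three} for size $n+2$. By Proposition \ref{prop:admit}, there is a finite $\mc H_0\subset\mc P$ such that $\mc F_{\mc H_0}$ admits some $(w,w,w)$ with $w\neq0$ in size $n'$. Apply Lemma \ref{lem:unit} to $\mc P\setminus\mc H_0$ and $w$. Choose $q_1<q_2<q_3$ in $\mc P\setminus(\mc H_0\cup\mc Q)$ with $q_1>3\sum_\nu k_\nu$, and put
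\[\mc H=\mc H_0\cup\{q_1,q_2,q_3\}\cup\mc Q,\qquad w_i=Q_i^{2h}.\]
These three integers have no common factor.

Let $\mc F_{\mc H}\otimes Y$ be good, and let $W_1,W_2,W_3$ be expressions of size $n$ in $Y$. We apply Proposition \ref{prop:three} with $H=\mc F_{\mc H_0}$, with the triple $(w,w,w)$, and with $\mc F_{\mc Q}\otimes Y$ in place of $Y$. For each $i$ and $\nu$, with the sign taken from \eqref{eq:unit}, the operator
\[\pm\,w^{k_\nu}Q_i^{2h}\Big(\prod_{t=1}^{k_\nu}\Pi_{\{0\}}\Pi_{L_{\nu,t}}\Big)\otimes W_i\]
is a term of length $k_\nu$. Here $\pm W_i$ is absorbed into one of the $k_\nu$ factors, which then has size $n+2$. By \eqref{eq:unit}, the sum of these terms acts on $\delta_0\otimes\KK^X$ as $\sum_iw_iW_i$. Hence $1-\sum_iw_iW_i$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mc P$ be the given set. If it is not good, take for $M$ a product of distinct elements of $\mc P$ that is not good. So assume that $\mc P$ is good.

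Take $n'$ from Proposition \ref{prop:three} for $n=2$, and take $\mc H$ and $w_1,w_2,w_3$ from Proposition \ref{prop:integers} for size $n'$. Let $M$ be the product of the primes in $\mc H$. Implied constants below depend only on the $w_i$.

Suppose that $7Mw_1w_2w_3<q_1<q_2<q_3\leq\exp(q_1^{1/4})$ and that $Mq_1q_2q_3$ is good. Put
\[z_i=w_iQ_i,\qquad d=\big\lceil\log_2\max_iz_i\big\rceil,\qquad\mc L=\log q_3.\]
Then $z_i\geq q_1$ and $d=O(\mc L)$. Moreover $\gcd(z_1,z_2,z_3)=1$, because $q_i\nmid z_i$ and any other common prime factor would divide all $w_i$. So there are integers $a_i$ with
\begin{equation}\label{eq:bezout}
a_1z_1^d+a_2z_2^d+a_3z_3^d=1.
\end{equation}
After reducing $a_1,a_2$ modulo $z_3^d$ and adjusting $a_3$, we have $|a_i|\leq\exp(O(\mc L^2))$.

Write $|a_i|$ in base $z_i$, and write each digit in base $2$. There are $O(\mc L^2/\log z_i)$ digits, each with $O(\log z_i)$ binary digits. The left side of \eqref{eq:bezout} thus becomes a sum of $O(\mc L^2)$ numbers
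\[\pm2^bz_i^k,\qquad0\leq b<d\leq k=O(\mc L^2/\log q_1).\]
For $Y=(1)$, the numbers $\pm1$ and $\pm2$ are expressions of size $2$. Since $b<k$, each of the numbers above is a term \eqref{eq:term} of length $k$, with $e=k$. The total length is
\[O(\mc L^4/\log q_1)=O(q_1/\log q_1),\]
which is less than $q_1$ once $q_1$ is large. The terms add up to $1$, contradicting Proposition \ref{prop:three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Apply Theorem \ref{thm:main} to $\{p_1,p_2,\dotsc\}$. For large $j$ we have $p_j>q_0$, and $Mp_jp_{j+1}p_{j+2}$ divides $p_1\dotsm p_{j+2}$, so it is good. Hence $p_{j+2}>\exp(p_j^{1/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Form a random set $\mc P$ by including each prime $p$ independently with probability $1/p$. By Mertens' theorem, the probability that $\mc P$ meets all of
\[(y,y^2],\qquad(y^2,y^4],\qquad(y^4,y^8]\]
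tends to $1/8$ as $y\to\infty$. For $y=2^{8^k}$, $k\geq1$, these events are independent. By the Borel--Cantelli lemma, almost surely infinitely many of them occur. Since $y^8\leq\exp(y^{1/4})$ for large $y$, Theorem \ref{thm:main} shows that almost surely some finite subset of $\mc P$ has a product that is not good.

Given $\epsilon>0$, we can therefore choose $x$ such that the product of the elements of $\mc P\cap[1,x]$ is good with probability less than $\epsilon$. By the Chinese remainder theorem, this probability is the density of the integers $N$ for which $\prod_{p\mid N,\,p\leq x}p$ is good. These integers include all good numbers. The second assertion follows because the square-free numbers have positive density.
\end{proof}

Finally, let $\log^*x$ be the number of times the logarithm must be applied to $x$ to obtain a value of at most $1$.

\begin{cor}\label{cor:logstar}
Every set $\mc P$ of primes that is good over $\overline\QQ$ satisfies
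\[|\mc P\cap[1,x]|\leq2\log^*x+O_{\mc P}(1).\]
There is such a set with $|\mc P\cap[1,x]|\geq\log^*x-O(1)$.
\end{cor}

\begin{proof}
For the upper bound, we may assume that $\mc P=\{p_1<p_2<\dotsb\}$ is infinite. Put $t_j=p_j^{1/4}/8$. Theorem \ref{thm:growth} gives $t_{j+2}>e^{2t_j}/8\geq e^{t_j}$ for large $j$.

For the lower bound, start with $p_1=2$ and use Bertrand's postulate to choose $p_{j+1}$ between $\exp(P_j^3)$ and $2\exp(P_j^3)$. The resulting set is good by Theorem \ref{thm:CLMP}. We have $P_{j+1}\leq\exp(P_j^4)$, so $t_j=8P_j^4$ satisfies $t_{j+1}\leq e^{t_j}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CMN25} C. Cabrelli, U. Molter and F. Negreira, \emph{Weaving Riesz bases}, J. Fourier Anal. Appl. \textbf{31} (2025), no.~1, Paper No.~4.

\bibitem{CL26} A. Caragea and D. G. Lee, \emph{On the principal minors of Fourier matrices}, Commun. Korean Math. Soc. \textbf{41} (2026), no.~4, 1195--1204.

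\bibitem{CLMP25} A. Caragea, D. G. Lee, R. D. Malikiosis and G. E. Pfander, \emph{Principal minors of Fourier matrices of square-free order}, arXiv:2505.24326 (2025).

\bibitem{CLMP26} A. Caragea, D. G. Lee, R. D. Malikiosis and G. E. Pfander, \emph{Fourier matrices of square-free order may have singular principal submatrices}, arXiv:2612.27187 (2026).

\bibitem{EK25} T. Emmrich and S. Kunis, \emph{Real and finite field versions of Chebotarev's theorem}, arXiv:2506.02947 (2025).

\bibitem{GZW26} J. Gu, L. Zhou and Y. Wang, \emph{Principal nonsingularity of the Fourier matrices of orders $70$ and $143$}, arXiv:2608.17746 (2026).

\bibitem{Hi40} G. Higman, \emph{The units of group-rings}, Proc. London Math. Soc. (2) \textbf{46} (1940), 231--248.

\bibitem{HJ13} R. A. Horn and C. R. Johnson, \emph{Matrix analysis}, second ed., Cambridge University Press, 2013.

\bibitem{Lo25} M. Loukaki, \emph{Chebotarev's theorem for cyclic groups of order $pq$ and an uncertainty principle}, Bull. Lond. Math. Soc. \textbf{57} (2025), no.~12, 3841--3856.

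\bibitem{Ma86} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Mn88} N. E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math., vol.~1346, Springer, 1988, pp.~527--543.

\bibitem{SL96} P. Stevenhagen and H. W. Lenstra, Jr., \emph{Chebotar\"ev and his density theorem}, Math. Intelligencer \textbf{18} (1996), no.~2, 26--37.

\bibitem{Tao05} T. Tao, \emph{An uncertainty principle for cyclic groups of prime order}, Math. Res. Lett. \textbf{12} (2005), no.~1, 121--127.

\bibitem{Va79} L. G. Valiant, \emph{Completeness classes in algebra}, Proc. 11th ACM Symposium on Theory of Computing, 1979, pp.~249--261.

\bibitem{WZ26} Y. Wang and X. Zhang, \emph{Prime multipliers of order ten: norm spectra, local charts, and selective lifting}, arXiv:2608.22119 (2026).

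\bibitem{Zh19} G. Zhang, \emph{On the Chebotar\"ev theorem over finite fields}, Finite Fields Appl. \textbf{56} (2019), 97--108.

\end{thebibliography}

\end{document}
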